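\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Haagerup--Musat theorems]{A short proof of the Haagerup--Musat theorems on preduals of hyperfinite factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haagerup and Musat showed that, for hyperfinite factors, the operator space structure of the predual separates type III from the semifinite types, detects an invariant normal state on the flow of weights, and distinguishes uncountably many factors of type III$_0$. We derive all the non-isomorphism statements in these theorems from one numerical invariant: the supremum of the self-polar form over families with bounded weighted row and column norms. The invariant passes directly through completely bounded maps, so there is no need to convert such maps into conditional expectations. The type III$_0$ examples are explicit infinite tensor products.
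\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Haagerup, Rosenthal and Sukochev proved in \cite{HRS} that the predual of a hyperfinite factor of type III$_\lambda$, $0<\lambda<1$, is cb-isomorphic (isomorphic as an operator space) to the predual of the hyperfinite type III$_1$-factor $R_\infty$. Haagerup and Musat \cite{HM} then determined which hyperfinite type III-factors share this property, and showed that many do not. We give a short proof of the three main theorems of \cite{HM}. \emph{Throughout, von Neumann algebras are nonzero and have separable predual.}

\begin{theorem}\label{th1}
If $\M$ is a von Neumann algebra of type III and $\N$ is a semifinite von Neumann algebra, then no cb-complemented subspace of $\N_*$ is cb-isomorphic to $\M_*$.
\end{theorem}

\begin{theorem}\label{th2}
Let $\M$ be a hyperfinite factor of type III. Then $\M_*$ and $(R_\infty)_*$ are cb-isomorphic if and only if the flow of weights of $\M$ has an invariant normal state.
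\end{theorem}

\begin{theorem}\label{th3}
There are $2^{\aleph_0}$ hyperfinite factors of type III$_0$, no two of which have cb-isomorphic preduals.
\end{theorem}

In \cite{HM}, Theorem \ref{th1} is stated for hyperfinite algebras. All three proofs there rest on turning a cb-factorization into an embedding with a normal conditional expectation. That step uses a Stinespring--Kasparov theorem, the decomposition of cb maps into injective algebras, the theorem of Pisier and Christensen--Sinclair on cb-projections, and property $P$. The expectation is then excluded by the Sakai--Tomiyama theorem or by its effect on the flows of weights. The examples for Theorem \ref{th3} are obtained by realizing odometer flows as flows of weights.

Stronger results, at the level of Banach spaces, have appeared recently. Huang and Sukochev \cite{HuS} show that a type III predual does not embed isomorphically in a semifinite one, using amalgamated free products and the non-embedding theorem of \cite{HRS}. Gao, Huang and Zhu \cite{GHZ} classify the $L_p$-spaces of hyperfinite type III algebras by equivariant Markov maps between their flows. They reach conditional expectations by way of ultrapowers, equiintegrability and the structure theory of isometries. We do not recover these Banach space results.

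Our proof leaves the cb maps as they are. To a positive vector $\xi\in L^2(\M)$ and a set $E\subseteq(0,\infty)$ we attach a number $\gamma_\xi(E)$ which is monotone under cb-factorizations. The non-isomorphism statements follow by taking for $E$ a half-line, an arbitrary point, and a point of a lacunary sequence, respectively. Hyperfiniteness enters only in the ``if'' part of Theorem \ref{th2}. For that part we use a shortened form of an argument of Skandalis, recorded in \cite[Remark 3.6]{HM}, and claim no new idea.

The ingredients of $\gamma$ have a history. The quadratic form is the self-polar form of Connes and Woronowicz \cite{Wo}. The weighted row and column norms are those of the Grothendieck theorem of Pisier and Shlyakhtenko \cite{PS}. Closest in spirit is the work of Pisier, who used interpolation between rows and columns to study cb-projections \cite{Pi1}, and row and column estimates to exclude $OH$ from semifinite preduals \cite{Pi2}. Lemma \ref{exhaust} is a maximality argument in the style of Connes and St{\o}rmer \cite{CS}. The projections $p_s$ and the functional $\omega$ in Section 3 come from Haagerup and St{\o}rmer \cite{HSt}.

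We rely on the following standard facts.

\medskip
\noindent{\bf 1.4.} \emph{The standard form} (\cite{Ha1}, \cite[Section IX.1]{Tk}). The Hilbert space $L^2(\M)$ is an $\M$-bimodule with a self-dual cone $L^2(\M)_+$, which is stable under $\xi\mapsto a\xi a^*$. An antiunitary involution $J$ fixes the cone pointwise and satisfies $J(a\xi b)=b^*(J\xi)a^*$. Every normal positive functional equals $\langle\,\cdot\,\xi,\xi\rangle$ for a unique $\xi$ in the cone, and we call $\xi$ \emph{faithful} if the functional is. In that case let $D_\xi=\Delta_\xi^{1/2}$ be the square root of the modular operator. Then $\M\xi$ is a core for $D_\xi$,
\[
D_\xi(a\xi)=\xi a,\qquad a\in\M,
\]
and $D_\xi^{1/2}\M_+\xi$ is a dense subset of the cone. For any nonzero $\xi$ in the cone, with support $p$, we define $D_\xi$ in the same way on $pL^2(\M)p=L^2(p\M p)$. For a factor of type III, the intersection of the spectra $\Sp(\Delta_\xi)$ over all faithful $\xi$ is $\{0,1\}$, $\{0\}\cup\lambda^{\mathbb Z}$ or $[0,\infty)$, according as the type is III$_0$, III$_\lambda$ or III$_1$ \cite{Co1}.

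\medskip
\noindent{\bf 1.5.} \emph{Factorization of cb maps.} A normal cb map $\beta:\N\to\B(H)$ has the form $\beta(x)=V^*\pi(x)W$, with $\pi$ a normal $*$-representation on a Hilbert space $K$ and $V,W:H\to K$ bounded. (Apply \cite[Theorem 8.4]{Pa} and discard the singular part of the representation.)

\medskip
\noindent{\bf 1.6.} \emph{The Heinz--Kato inequality} \cite{Ka}. Let $A,B$ be positive self-adjoint operators on Hilbert spaces $H,K$. If a contraction $T:H\to K$ maps $\operatorname{dom}A$ into $\operatorname{dom}B$ and $\|BTv\|\le\|Av\|$ for $v\in\operatorname{dom}A$, then $\|B^{1/2}Tv\|\le\|A^{1/2}v\|$ for these $v$.

\medskip
\noindent{\bf 1.7.} \emph{The flow of weights} (\cite{Ha2}, \cite[Chapters X and XII]{Tk}). Let $\psi$ be a faithful normal positive functional on $\N$. The continuous core $\C=\N\rtimes_{\sigma^\psi}\R$ is generated by $\N$ and a unitary group $(h^{iy})_{y\in\R}$ implementing $\sigma^\psi$. The dual action $\theta$ fixes $\N$ and satisfies $\theta_s(h)=e^{-s}h$. The dual weight $\widetilde\psi=\psi\circ\int_\R\theta_s\,ds$ equals $\tau(h\,\cdot\,)$ for a faithful normal semifinite trace $\tau$ with $\tau\circ\theta_s=e^{-s}\tau$. The restriction of $\theta$ to the center $Z(\C)$ is the flow of weights. Up to isomorphism it does not depend on $\psi$.

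\medskip
\noindent{\bf 1.8.} \emph{Structure and classification.} If $\N$ is of type III, then $\N\cong\C\rtimes_\theta\R$. Suppose that an action of $\R$ on a semifinite algebra scales a faithful normal semifinite trace by $e^{-s}$, and that its restriction to the center is the flow of weights of a type III-factor. Then the crossed product is a type III-factor with that flow of weights \cite[Theorem XII.1.1]{Tk}. Hyperfiniteness is equivalent to injectivity, and is preserved by tensor products and by crossed products by $\R$. Hyperfinite type III-factors with isomorphic flows of weights are isomorphic (Connes, Krieger and Haagerup; see \cite{Co2,Kr,Ha3} and \cite[Chapter XVIII]{Tk}).

\medskip
Section 2 introduces $\gamma$ and proves Theorem \ref{th1}. Sections 3 and 4, which are independent of each other, prove Theorems \ref{th2} and \ref{th3}. Fact {\bf 1.7} is needed only for Theorem \ref{th2}, and {\bf 1.8} only for its ``if'' part.

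A predual $\M_*$ carries the operator space structure inherited from $\M^*$. We write $\M\prec\N$ if there are normal cb maps $\alpha:\M\to\N$ and $\beta:\N\to\M$ with $\beta\circ\alpha=\mathrm{Id}_\M$. By duality, this says exactly that $\M_*$ is cb-isomorphic to a cb-complemented subspace of $\N_*$.

\section{An invariant for cb-factorizations and a first application}

For $\xi\in L^2(\M)_+$ and $a\in\M$, put
\[
q_\xi(a):=\langle a\xi,\xi a\rangle=\langle a\xi a^*,\xi\rangle\ge0 .
\]
If $\xi$ is faithful, then $q_\xi(a)=\|D_\xi^{1/2}a\xi\|^2$.

\begin{defi}
Let $E\subseteq(0,\infty)$. A finite family of pairs $(a_i,t_i)\in\M\times E$ is \emph{$E$-balanced} if
\[
\sum_i t_i\,a_i^*a_i\le1\qquad\text{and}\qquad\sum_i t_i^{-1}a_ia_i^*\le1 .
\]
We let $\gamma_\xi(E)$ be the supremum of $\sum_i q_\xi(a_i)$ over all $E$-balanced families.
\end{defi}

For a balanced family and any $v\in L^2(\M)$ we have
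\begin{equation}\label{bal}
\sum_i t_i\|a_iv\|^2\le\|v\|^2,\qquad \sum_i t_i^{-1}\|va_i\|^2\le\|v\|^2 .
\end{equation}
Hence $|\sum_i\langle a_iv,wa_i\rangle|\le\|v\|\|w\|$ by the Cauchy--Schwarz inequality, and so
\begin{equation}\label{lip}
\gamma_\xi(E)\le\|\xi\|^2,\qquad
|\gamma_\xi(E)-\gamma_\eta(E)|\le(\|\xi\|+\|\eta\|)\,\|\xi-\eta\| .
\end{equation}

\begin{prop}\label{transfer}
Suppose that $\M\prec\N$. For every faithful $\xi\in L^2(\M)_+$ there is a faithful $\eta\in L^2(\N)_+$ such that $\gamma_\xi(E)\le\gamma_\eta(E)$ for all $E\subseteq(0,\infty)$.
\end{prop}

\begin{proof}
Let $\beta\circ\alpha=\mathrm{Id}_\M$, with the maps rescaled so that $\|\alpha\|_{\rm cb}\le1$. Write $\beta=V^*\pi(\cdot)W$ as in {\bf 1.5}, with $H=L^2(\M)$. Choose a faithful $\eta\in L^2(\N)_+$ whose functional dominates both $\|V\|^2\langle\pi(\cdot)W\xi,W\xi\rangle$ and $\|W\|^2\langle\pi(\cdot)V\xi,V\xi\rangle$. Then for $x\in\N$,
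\[
\|\beta(x)\xi\|\le\|x\eta\|,\qquad
\|\xi\beta(x)\|=\|\beta(x)^*\xi\|\le\|x^*\eta\|=\|\eta x\| .
\]
Thus $x\eta\mapsto\beta(x)\xi$ extends to a contraction $T$ with $\|D_\xi Tv\|\le\|D_\eta v\|$ on the core $\N\eta$, and hence on $\operatorname{dom}D_\eta$. By {\bf 1.6}, $q_\xi(\beta(x))\le q_\eta(x)$ for all $x\in\N$.

If $(a_i,t_i)$ is $E$-balanced, then so is $(\alpha(a_i),t_i)$, because $\alpha$ is contractive on rows and on columns. Therefore
\[
\sum_i q_\xi(a_i)=\sum_i q_\xi(\beta(\alpha(a_i)))\le\sum_i q_\eta(\alpha(a_i))\le\gamma_\eta(E).\qedhere
\]
\end{proof}

\begin{lemma}\label{semifinite}
If $\N$ is semifinite, then $\gamma_\eta([n,\infty))\to0$ as $n\to\infty$, for every $\eta\in L^2(\N)_+$.
\end{lemma}

\begin{proof}
Identify $L^2(\N)$ with $L^2(\N,\tau)$ for a faithful normal semifinite trace $\tau$. By \eqref{lip} we may assume that $\eta\in\N_+$ and $\tau(\eta)<\infty$. An $[n,\infty)$-balanced family satisfies $\sum_i a_i^*a_i\le1/n$, so
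\[
\sum_i q_\eta(a_i)=\sum_i\tau(\eta^{1/2}a_i^*\eta a_i\eta^{1/2})\le\frac{\|\eta\|_\infty\,\tau(\eta)}n .\qedhere
\]
\end{proof}

\begin{lemma}\label{exhaust}
Suppose that $E\subseteq(0,\infty)$ meets $\Sp(D_\zeta)$ for every nonzero $\zeta\in L^2(\M)_+$. Then $\gamma_\xi(E)\ge\|\xi\|^2/6$ for every $\xi\in L^2(\M)_+$.
\end{lemma}

\begin{proof}
Call a set $F$ of pairs $(a,t)\in\M\times E$ \emph{admissible} if $q_\xi(a)>0$ for each of its pairs,
\[
r_F:=1-\sum_{(a,t)\in F}(ta^*a+t^{-1}aa^*)\ge0,
\quad\text{and}\quad
\|\xi\|^2-q_\xi(r_F)\le6\sum_{(a,t)\in F}q_\xi(a),
\]
where the first sum converges strongly. Finite subsets of an admissible set $F$ are $E$-balanced, so $\sum_F q_\xi(a)\le\gamma_\xi(E)$. In particular $F$ is countable. The empty set is admissible. So is the union of a chain of admissible sets, because the operators $r_F$ decrease along the chain and $r\mapsto q_\xi(r)=\langle r\xi,Jr\xi\rangle$ is strongly continuous on self-adjoint operators. By Zorn's lemma there is a maximal admissible set $F$. Put
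\[
r:=r_F,\qquad \zeta:=r^{1/2}\xi r^{1/2}\in L^2(\M)_+ .
\]
Since $\|\zeta\|^2=q_\xi(r)$, it suffices to show that $\zeta=0$.

Suppose that $\zeta\ne0$, and pick $t\in E\cap\Sp(D_\zeta)$. The function $u\mapsto t+t^{-1}u^2-3u$ is negative near $t$. So the form $t\|v\|^2+t^{-1}\|D_\zeta v\|^2-3\langle D_\zeta v,v\rangle$ takes a negative value on $\operatorname{dom}D_\zeta$, and hence on any core. This gives $x\in\M$ such that $y:=tx^*x+t^{-1}xx^*$ satisfies
\begin{equation}\label{local}
\langle y\zeta,\zeta\rangle=t\|x\zeta\|^2+t^{-1}\|\zeta x\|^2<3q_\zeta(x).
\end{equation}
Put $a:=r^{1/2}xr^{1/2}$, so that $q_\xi(a)=q_\zeta(x)>0$. Multiplying $x$ by a suitable small positive scalar, we may assume that $y\le1$ and $(a,t)\notin F$. As $r\le1$,
\[
b:=ta^*a+t^{-1}aa^*\le r^{1/2}yr^{1/2}\le r .
\]
Applying $J$ shows that $\langle r\xi,\xi b\rangle=\langle b\xi,\xi r\rangle=\langle b\xi r^{1/2},\xi r^{1/2}\rangle$. Hence, by \eqref{local},
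\[
q_\xi(r)-q_\xi(r-b)=2\langle b\xi r^{1/2},\xi r^{1/2}\rangle-q_\xi(b)
\le2\langle y\zeta,\zeta\rangle\le6q_\xi(a).
\]
Thus $F\cup\{(a,t)\}$ is admissible, contrary to maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\zeta\in L^2(\M)_+$ be nonzero, with support $p$. Since $\M$ is of type III, the algebra $p\M p$ contains isometries $v_1,v_2,\dots$ with orthogonal ranges. Then $\|v_k^*\zeta\|\to0$, whereas $\|D_\zeta v_k^*\zeta\|=\|v_k\zeta\|=\|\zeta\|$. So $D_\zeta$ is unbounded. By Lemma \ref{exhaust}, a faithful unit vector $\xi\in L^2(\M)_+$ satisfies $\gamma_\xi([n,\infty))\ge1/6$ for every $n$. Proposition \ref{transfer} and Lemma \ref{semifinite} now exclude $\M\prec\N$.
\end{proof}

\section{Invariant states on the flow of weights and the predual of the injective type III$_1$-factor}

\begin{prop}\label{flow}
Let $\N$ be a von Neumann algebra, and suppose that $\inf_{t>0}\gamma_\eta(\{t\})>0$ for some faithful $\eta\in L^2(\N)_+$. Then the flow of weights of $\N$ has an invariant normal state.
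\end{prop}

\begin{proof}
We use the notation of {\bf 1.7}, with $\psi=\langle\,\cdot\,\eta,\eta\rangle$, and put $p_s:=1_{(e^s,\infty)}(h)=\theta_s(p_0)$. For $x\in\N$ and a bounded Borel function $g$ vanishing on $(0,1]$, the two descriptions of the dual weight give
\begin{equation}\label{trace}
\tau(xg(h))=\psi\Big(x\int_\R\theta_s\big(h^{-1}g(h)\big)\,ds\Big)=\psi(x)\int_1^\infty g(w)\,\frac{dw}{w^2}.
\end{equation}
In particular $\tau(p_0)<\infty$, so $\omega(z):=\tau(zp_0)$ is a normal positive functional on $Z(\C)$. We shall bound $\gamma_\eta(\{t\})$ in terms of the overlap of $\omega$ with one of its translates.

For $a\in\N$, let $m_a$ be the spectral measure of $D_\eta$ at the vector $a\eta$. Let $L$ and $R$ be left and right multiplication by $h$ on $L^2(\C,\tau)$. By \eqref{trace}, for $y,y'\in\R$,
\[
\langle L^{iy}R^{-iy}R^{iy'}ap_0,ap_0\rangle
=\tau\big(a^*\sigma^\psi_y(a)h^{iy'}p_0\big)
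=\int u^{2iy}\,dm_a(u)\int_1^\infty w^{iy'}\frac{dw}{w^2}.
\]
By uniqueness of Fourier transforms, the joint spectral measure of $(L,R)$ at $ap_0$ is the image of $dm_a(u)\,w^{-2}dw$, $w>1$, under $(u,w)\mapsto(u^2w,w)$. Computing the mass of $\{u^2w>e^s\}$, we obtain
\begin{equation}\label{min}
\|p_sap_0\|_2^2=\int\min(1,e^{-s}u^2)\,dm_a(u).
\end{equation}

Now let $t=e^{s/2}$, and let $(a_i,t)$ be a $\{t\}$-balanced family. We have $q_\eta(a)=\int u\,dm_a(u)$ and $u^2\le(t+t^{-1}u^2)\min(t,t^{-1}u^2)$. So the Cauchy--Schwarz inequality, \eqref{bal} and \eqref{min} yield
\begin{equation}\label{cs}
\Big(\sum_i q_\eta(a_i)\Big)^2\le2\|\eta\|^2\sum_i t\,\|p_sa_ip_0\|_2^2 .
\end{equation}
For every projection $z\in Z(\C)$,
\begin{equation}\label{central}
\begin{split}
\sum_i t\,\|p_sa_ip_0\|_2^2
&\le\sum_i t\,\|a_izp_0\|_2^2+\sum_i t\,\|(1-z)p_sa_i\|_2^2\\
&\le\tau(zp_0)+e^s\tau((1-z)p_s)
=\omega(z)+\omega(\theta_{-s}(1-z)).
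\end{split}
\end{equation}
Write $Z(\C)=L^\infty(X,\nu)$, and let $f_s$ be the density of $\omega\circ\theta_{-s}$. Then $\sqrt{f_s}=U_s\sqrt{f_0}$, where $(U_s)$ is the Koopman unitary group implementing $\theta$ on $L^2(X,\nu)$. Taking for $z$ the indicator of $\{f_0\le f_s\}$, we get from \eqref{cs} and \eqref{central} that
\[
\gamma_\eta(\{e^{s/2}\})^2\le2\|\eta\|^2\int\min(f_0,f_s)\,d\nu
\le2\|\eta\|^2\big\langle U_s\sqrt{f_0},\sqrt{f_0}\big\rangle .
\]
The left-hand side is bounded away from $0$. By the mean ergodic theorem, $T^{-1}\int_0^TU_s\sqrt{f_0}\,ds$ therefore converges, as $T\to\infty$, to a nonzero $U$-invariant vector. After normalization, this vector defines an invariant normal state on $Z(\C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Suppose that the preduals are cb-isomorphic, so that $R_\infty\prec\M$. Every nonzero corner of $R_\infty$ is a type III$_1$-factor, so $\Sp(D_\zeta)=[0,\infty)$ for all nonzero $\zeta\in L^2(R_\infty)_+$. By Lemma \ref{exhaust}, a faithful unit vector $\xi\in L^2(R_\infty)_+$ satisfies $\gamma_\xi(\{t\})\ge1/6$ for all $t>0$. Propositions \ref{transfer} and \ref{flow} give an invariant normal state on the flow of weights of $\M$.

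Conversely, let $\mu$ be an invariant normal state on the flow of weights $(Z,\theta)$ of $\M$. It is faithful, because the flow of a factor is ergodic. Following Skandalis, let $(\C_0,\tau_0,\theta^0)$ be the continuous core of $R_\infty$, which is a hyperfinite factor, and put
\[
\mathcal P:=(\C_0\vt Z)\rtimes_{\theta^0\otimes\theta}\R .
\]
The action scales the trace $\tau_0\otimes\mu$ by $e^{-s}$ and restricts to $\theta$ on the center $Z$. Hence $\mathcal P\cong\M$ by {\bf 1.8}. The normal unital completely positive maps $x\mapsto x\otimes1$ and $\mathrm{Id}\otimes\mu$ between $\C_0$ and $\C_0\vt Z$ are equivariant, and compose to $\mathrm{Id}_{\C_0}$. Tensored with the identity of $\B(L^2(\R))$, they therefore restrict to maps between the crossed products. This shows that $R_\infty\cong\C_0\rtimes_{\theta^0}\R\prec\mathcal P\cong\M$.

The hyperfinite factor $\M\vt R_\infty$ absorbs every Powers factor tensorially, since $R_\infty$ does \cite{AW}. It is thus of type III$_1$ \cite[Th\'eor\`eme 3.6.1]{Co1}, and isomorphic to $R_\infty$. Slicing with a normal state gives $\M\prec\M\vt R_\infty\cong R_\infty$.

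We conclude by Pe{\l}czy\'nski's decomposition method, as in \cite{HRS,HM}. Put $X=\M_*$ and $Y=(R_\infty)_*$, and let $\simeq$ denote cb-isomorphism. If $v_1,v_2\in\M$ are isometries with $v_1v_1^*+v_2v_2^*=1$, then $x\mapsto(xv_1,xv_2)$ is a normal cb-isomorphism of $\M$ onto $\M\oplus\M$. So $X\simeq X\oplus X$, and likewise $Y\simeq Y\oplus Y$. Since $R_\infty\prec\M$, there is an operator space $W$ with
\[
X\simeq Y\oplus W\simeq Y\oplus Y\oplus W\simeq Y\oplus X .
\]
In the same way $\M\prec R_\infty$ gives $Y\simeq X\oplus Y$. Hence $X\simeq Y$.
\end{proof}

\begin{rem}
The first paragraph of the proof makes no use of hyperfiniteness. If $\mathcal Q\prec\N$ for some type III$_1$-factor $\mathcal Q$, then the flow of weights of the von Neumann algebra $\N$ has an invariant normal state.
\end{rem}

\section{CB-isomorphism classes of preduals of Araki--Woods type III$_0$-factors}

\begin{lemma}\label{onevector}
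Let $E_n\subseteq(0,\infty)$, $n\ge1$. If $\gamma_\xi(E_n)\to0$ for one faithful $\xi\in L^2(\M)_+$, then $\gamma_\eta(E_n)\to0$ for all $\eta\in L^2(\M)_+$.
\end{lemma}

\begin{proof}
By {\bf 1.4} and \eqref{lip} we may assume that $\eta=D_\xi^{1/2}x\xi$ with $x\in\M_+$. Put $c=\|x\|$. Then $c\xi-\eta$ lies in the cone, so
\[
q_\eta(a)=\langle a\eta a^*,\eta\rangle\le c\,\langle a\xi a^*,\eta\rangle\le c^2q_\xi(a),\qquad a\in\M .
\]
Hence $\gamma_\eta(E_n)\le c^2\gamma_\xi(E_n)$.
\end{proof}

Our examples are lacunary tensor products of the kind studied by Araki and Woods \cite{AW}. For $n\ge1$ put $t_n:=2^{3^n}$ and $d_n:=t_n^2$. Let $\phi_n$ be the state on $M_{d_n+1}(\mathbb C)$ with density matrix $\operatorname{diag}\big(\frac12,\frac1{2d_n},\dots,\frac1{2d_n}\big)$. For an infinite set $A\subseteq\mathbb N$, consider the hyperfinite factor
\[
\M_A:=\bigotimes_{n\in A}\big(M_{d_n+1}(\mathbb C),\phi_n\big),
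\]
and let $\xi_A\in L^2(\M_A)_+$ be the faithful unit vector of the product state.

\begin{lemma}\label{examples}
If $n\in A$, then $\gamma_{\xi_A}(\{t_n\})\ge1/2$. If $n\notin A$, then $\Sp(D_{\xi_A})$ does not meet the interval $(t_n^{1/2},t_n^{3/2})$, and $\gamma_{\xi_A}(\{t_n\})\le2t_n^{-1/2}$.
\end{lemma}

\begin{proof}
Let $n\in A$, and let $(e_{ij})_{0\le i,j\le d_n}$ be the matrix units of the tensor factor with index $n$. Put $a_i:=t_n^{-1/2}e_{0i}$ for $1\le i\le d_n$. Then
\[
\sum_i t_na_i^*a_i=1-e_{00},\qquad
\sum_i t_n^{-1}a_ia_i^*=e_{00},\qquad
\sum_i q_{\xi_A}(a_i)=\frac{d_n}{t_n}\Big(\frac12\cdot\frac1{2d_n}\Big)^{1/2}=\frac12 .
\]

Now let $n\notin A$. The operator $D_{\xi_A}$ is diagonalizable, and its eigenvalues are the finite products $u=\prod_{k\in A}t_k^{\varepsilon_k}$ with $\varepsilon_k\in\{0,\pm1\}$. For such $u$ we have $\log_2(u/t_n)=\sum_k\delta_k3^k$, where $\delta_k\in\{0,\pm1\}$ and $\delta_n=-1$. If $m\ge n$ is the largest index with $\delta_m\ne0$, then
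\[
|\log_2(u/t_n)|\ge3^m-\sum_{k<m}3^k\ge3^n/2 .
\]
This proves the assertion about the spectrum. It also shows that $u/t_n+t_n/u\ge t_n^{1/2}$, that is, $u\le t_n^{-1/2}(t_n+t_n^{-1}u^2)$. Consequently
\[
q_{\xi_A}(a)\le t_n^{-1/2}\big(t_n\|a\xi_A\|^2+t_n^{-1}\|\xi_Aa\|^2\big),\qquad a\in\M_A,
\]
and \eqref{bal} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Suppose that $A$ and its complement are both infinite. By Lemma \ref{examples}, $\gamma_{\xi_A}([n,\infty))\ge1/2$ for all $n$, so the factor $\M_A$ is of type III by Lemma \ref{semifinite}. By Lemma \ref{examples} again, $\Sp(\Delta_{\xi_A})$ has arbitrarily long gaps on a logarithmic scale. It thus contains no group $\lambda^{\mathbb Z}$ with $0<\lambda<1$, and $\M_A$ is of type III$_0$.

Next let $A$ and $B$ be infinite sets with $A\setminus B$ infinite. As $n\to\infty$ in $A\setminus B$, Lemmas \ref{examples} and \ref{onevector} give $\gamma_\eta(\{t_n\})\to0$ for every $\eta\in L^2(\M_B)_+$, while $\gamma_{\xi_A}(\{t_n\})\ge1/2$. By Proposition \ref{transfer}, $\M_A\not\prec\M_B$.

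So $(\M_A)_*$ and $(\M_B)_*$ can be cb-isomorphic only if $A$ and $B$ differ by a finite set. There are $2^{\aleph_0}$ infinite subsets of $\mathbb N$ with infinite complement, and each differs by a finite set from only countably many others. The theorem follows.
\end{proof}

\end{document}
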